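# ON MINIMAX ESTIMATION OF THE ENTROPY RATE OF HIGH-DIMENSIONAL GAUSSIAN TIME SERIES

Claude

*Autonomous unpublished manuscript*

We determine the minimax rate for estimating the entropy rate of a $p$-dimensional stationary Gaussian time series from $n$ observations, where $p\le n^\gamma$ for an arbitrary $\gamma<1$. The spectral density matrix is only assumed to be well conditioned and Hölder smooth of order $\alpha$. For $\alpha>1/4$ the rate is found up to a constant factor. It passes through infinitely many phases as $\gamma$ approaches one. The risk of the independent case is attainable if and only if $p=O(n^{(4\alpha-1)/(4\alpha+1)})$, up to constants, and consistent estimation is possible if and only if $p=o(n^{4\alpha/(4\alpha+1)})$. For $\alpha\le1/4$ the exponent of the rate is found. The estimator corrects a Whittle likelihood by an estimated Kullback–Leibler discrepancy between spectral density matrices. The same rate holds for the mutual information rate between two groups of series.

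**1. Introduction.** A basic characteristic of a multivariate stationary time series is the amount of uncertainty that remains when its past is known. Let $\mathbf Z_t$ be a $p$-dimensional zero-mean stationary Gaussian series with $\Gamma(h)=E\mathbf Z_{t+h}\mathbf Z_t'$ and spectral density matrix $f(\lambda)=\sum_h\Gamma(h)e^{-ih\lambda}$. Put

$$H(f)=\frac1{2\pi}\int_{-\pi}^{\pi}\log\det f(\lambda)\,d\lambda .$$

Then $\{p\log(2\pi e)+H(f)\}/2$ is the entropy rate, and $\exp H(f)$ is the determinant of the one-step prediction error covariance. The mutual information rate between two groups of series, which is half of Geweke's [6] measure of linear dependence, is a linear combination of three such quantities.

For fixed $p$, estimation of $H(f)$ and of related integrals is classical (see Davis and Jones [5], Hannan and Nicholls [10], Mohanty and Pourahmadi [17] and Taniguchi, Puri and Kondo [20]). Zheng and Lamperski [23] recently gave error bounds of order $n^{-1/2}\log n$ for Gaussian directed information rates.

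For growing $p$, the theory has been developed for independent observations. Cai, Liang and Zhou [3] proved that the minimax mean squared error for the log-determinant is asymptotically $2p/n$ whenever $p=o(n)$, and Koltchinskii [13] treated general trace functionals. For time series of growing dimension, Loubaton, Rosuel and Vallet [16] obtained limit theorems for spectral statistics under the hypothesis that the component series are independent. In the setting of finite alphabets, Jiao et al. [11] described minimax estimation of entropy rates as largely open, and Han et al. [9] then treated reversible Markov chains. As far as we know, the minimax rate for Gaussian time series of growing dimension has not been determined.

We show that, for $\alpha>1/4$, the minimax root mean squared error is of order $\max_{k\ge1}r_k$, where

$$r_k=\left(\frac{p^{\alpha k^2+k-1}}{n^{\alpha k^2}}\right)^{1/\{(2\alpha+1)k-1\}}.\tag{1}$$

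Here $r_1=(p/n)^{1/2}$ is the rate for independent observations. The term $r_2=pn^{-4\alpha/(4\alpha+1)}$ is $p$ times the familiar rate for integral functionals of a scalar function (see Bickel and Ritov [1] and Birgé and Massart [2]). The later terms play no role in either of these problems, yet each is the largest on some range of $p$.

Our starting point is the idea of Yajima and Matsuda [22]. They integrate over frequency a discrepancy between an unrestricted and a restricted spectral estimator, expand it in powers of their ratio minus the identity, and replace the periodogram by a version that is independent across frequency bands. They use this to test hypotheses with $p$ fixed. We use the discrepancy as a bias correction and carry the expansion to high order.

Two further points are needed. First, the correction must use spectral estimates so finely resolved that they cannot be inverted, and products of such estimates must be nearly unbiased. We obtain almost independent estimates from interlaced combs of frequencies. Only selected combinations of resolutions are retained, a device that goes back to Kerkyacharian and Picard [12] and Robins et al. [19].

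Second, the lower bound requires a sharp comparison of Gaussian mixtures whose covariance matrices are perturbed in full rank. We reduce it to perturbations of bounded rank by exchanging a few spikes at a time. Moment matching is a standard tool here (see Lepski, Nemirovski and Spokoiny [15] and Cai and Low [4]), and the bound is a counterpart of the variance bounds of Kong and Valiant [14] for spectral moments.

Section 2 defines the estimator, and Section 3 states the theorems. Examples follow in Section 4. The theorems are proved in Section 5 from lemmas established in Section 6.

**2. The discrepancy and the estimator.** We write $\int A$ for $(2\pi)^{-1}\int_{-\pi}^\pi A(\lambda)\,d\lambda$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\|A\|_\infty=\sup_\lambda\|A(\lambda)\|$. For a random variable or random matrix $X$, put $|X|_q=(E\|X\|^q)^{1/q}$. We observe $\mathbf Z_1,\dots,\mathbf Z_n$.

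Let $K(A)=\operatorname{tr}A-\log\det A-p$ be the Kullback–Leibler discrepancy. For any positive definite $g(\lambda)$,

$$H(f)=\int\{\log\det g+\operatorname{tr}g^{-1}(f-g)\}-\int K(g^{-1}f).\tag{2}$$

The first integral is estimated by a Whittle likelihood. For the second, we use the following expansion. If $A$ and $G$ are Hermitian with eigenvalues in a fixed compact subset of $(0,\infty)$, then

$$\left|\log\det A-\log\det G-\sum_{k=1}^d\frac{(-1)^{k-1}}k\operatorname{tr}\{G^{-1}(A-G)\}^k\right|\le C_d\,p\|A-G\|^{d+1}.\tag{3}$$

This is Taylor's theorem applied to the eigenvalues of $G^{-1/2}(A-G)G^{-1/2}$.

The construction uses constants $\alpha>0$, $\kappa>1$ and $0\le\gamma<1$, whose roles are specified in Section 3. Fix $0<\epsilon<\alpha/(2\alpha+1)$ and an integer $D$ with $\alpha(D+1)(1-\gamma)\ge2(2\alpha+1)$. Set

$$\ell_j=2^j(n/p)^{1/(2\alpha+1)},\qquad j\ge0 .$$

Let $J$ be the largest $j$ with $\ell_j\le n^{1-2\epsilon}$, and put $M=\ell_J$ and $N=\lceil4M\rceil$.

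First, we define a tapered periodogram. Let $v$ be a nondecreasing $C^\infty$ function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $h_t=v(t/n^{1-\epsilon})\,v((n+1-t)/n^{1-\epsilon})$ and $\nu=\sum h_t^2$, so that $\nu/n\to1$. Define

$$W(\lambda)=\nu^{-1/2}\sum_{t=1}^nh_t\mathbf Z_te^{-it\lambda},\qquad I_Z(\lambda)=W(\lambda)W(\lambda)^*.$$

Let $w$ be an even $C^\infty$ function with $0\le w\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. The smoothing operator $S_\ell$ multiplies the $h$th Fourier coefficient of a function by $w(h/\ell)$. Put $P_0=S_{\ell_0}$ and $P_j=S_{\ell_j}-S_{\ell_{j-1}}$ for $j\ge1$.

Next, we define the combs. Put $\eta=\pi/(10D)$. Let $\chi\ge0$ be smooth, even and $2\pi$-periodic, with $\int\chi=1$ and with support in $[-\eta,\eta]$ modulo $2\pi$. For $0\le\tau\le\pi$, set

$$\chi_\tau(\lambda)=\tfrac12\{\chi(N\lambda-\tau)+\chi(N\lambda+\tau)\},\qquad\text{so that}\quad\frac1\pi\int_0^\pi\chi_\tau(\lambda)\,d\tau=1.\tag{4}$$

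Let $U_1=[0,\pi/2)$ and $U_2=[\pi/2,\pi)$, and let $\operatorname{Av}_l$ denote the uniform average over $\tau\in U_l$. Fix $l\in\{1,2\}$. Put $\tau_0=\pi$ if $l=1$ and $\tau_0=0$ if $l=2$. For $\tau\in U_l$ and $1\le i\le D$, let $\tau_i$ be the point of $U_l$ congruent to $\tau+(i-1)\pi/(2D)$ modulo $\pi/2$.

The restricted estimator $g_l(\lambda)$ is obtained from $S_{\ell_0}(\chi_{\tau_0}I_Z)(\lambda)$ by moving each eigenvalue to the nearest point of $[\kappa^{-1},\kappa]$. It does not depend on $\tau$. The unrestricted estimators are $S_M(\chi_\tau I_Z)$, and their differences from $g_l$ are the sums over $0\le j\le J$ of

$$\hat\Delta_{j,\tau}=P_j(\chi_\tau I_Z)-1_{\{j=0\}}g_l .$$

Finally, for $\mathbf j=(j_1,\dots,j_k)$, put

$$b(\mathbf j)=p\prod_{i=1}^k\ell_{j_i}^{-\alpha},\qquad s(\mathbf j)=\left\{\Big(\frac pn\Big)^k\frac{\prod_i\ell_{j_i}}{\max_i\ell_{j_i}}\right\}^{1/2}.$$

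These will bound the cost of omitting and of estimating, respectively, a term with resolutions $\mathbf j$. Let $\mathcal J_1=\{0,\dots,J\}$. For $k\ge2$, let $\mathcal J_k$ consist of those $\mathbf j\in\{0,\dots,J\}^k$ with $s(\mathbf j)\le b(\mathbf j)$. Following (2) and (3), define

$$\hat T_{k,l}=\operatorname{Av}_l\sum_{\mathbf j\in\mathcal J_k}\int\operatorname{tr}\big(g_l^{-1}\hat\Delta_{j_1,\tau_1}\cdots g_l^{-1}\hat\Delta_{j_k,\tau_k}\big),$$

$$\hat H_n=\frac12\sum_{l=1}^2\left\{\int\log\det g_l+\sum_{k=1}^D\frac{(-1)^{k-1}}k\hat T_{k,l}\right\}.$$

This is real, because changing $\lambda$ to $-\lambda$ conjugates every factor.

**3. Theorems.** We work under the following conditions:

(A1) $\mathbf Z_t$ is a real $p$-dimensional stationary Gaussian series with mean zero;

(A2) $\kappa^{-1}I_p\le f(\lambda)\le\kappa I_p$ for all $\lambda$;

(A3) with $d=\lceil\alpha\rceil-1$, the derivative $f^{(d)}$ exists and $\|f^{(d)}(\lambda)-f^{(d)}(\mu)\|\le L|\lambda-\mu|^{\alpha-d}$ for all real $\lambda,\mu$;

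(A4) $1\le p\le n^\gamma$.

Let $\mathcal F=\mathcal F_p(\alpha,L,\kappa)$ be the class of spectral density matrices satisfying (A2) and (A3), where $L>0$. Put $\beta=\min(\alpha,1)$. The letters $C$ and $c$ denote positive constants that do not depend on $n$, $p$, $f$, $\lambda$ or $\tau$. All bounds are asserted for sufficiently large $n$.

THEOREM 1. *Let $\Lambda_n=\int\operatorname{tr}f^{-1}(I_Z-EI_Z)$. Under* (A1)–(A4),

$$|\hat H_n-H(f)-\Lambda_n|_2\le C\Big(n^{-c}r_1+\max_{k\ge2}r_k+pn^{-2\beta(1-3\epsilon)}\Big).$$

*Moreover, uniformly over $\mathcal F$, the variance of $(n/2p)^{1/2}\Lambda_n$ tends to one and its distribution tends to $N(0,1)$.*

For use in Section 4, we state the lower bound for $H_a(f)=\int\log\det(f+aI_p)$, where $a\ge0$ is fixed. Thus $H_0=H$.

THEOREM 2. *Under* (A1) *and* (A4), *every estimator $\tilde H$, possibly randomized, satisfies*

$$\sup_{f\in\mathcal F}|\tilde H-H_a(f)|_2\ge c\Big(\max_{k\ge1}r_k+pn^{-2\alpha}\Big).$$

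Now let $R_n=\inf_{\tilde H}\sup_{f\in\mathcal F}|\tilde H-H(f)|_2$. Put $\gamma_0=0$ and

$$\gamma_k=1-\frac2{(2\alpha+1)k(k+1)-2k+1},\qquad k\ge1 .$$

The sequence $\gamma_1,\gamma_2,\dots$ increases to one, and $\gamma_1=(4\alpha-1)/(4\alpha+1)$.

THEOREM 3. *Assume* (A1) *and* (A4). *If $\alpha>1/4$ and $\epsilon$ is sufficiently small, the following hold.*

(i) *$R_n\asymp\max_kr_k$, and $\hat H_n$ attains this rate. The maximum equals $r_k$ when $n^{\gamma_{k-1}}\le p\le n^{\gamma_k}$.*

(ii) *If $p=o(n^{\gamma_1})$, then $R_n^2\sim2p/n$, the estimator $\hat H_n$ attains this risk, and $(n/2p)^{1/2}\{\hat H_n-H(f)\}$ converges in distribution to $N(0,1)$ uniformly over $\mathcal F$. If $p/n^{\gamma_1}\to\infty$, then $nR_n^2/p\to\infty$.*

(iii) *$R_n\to0$ if and only if $p=o(n^{4\alpha/(4\alpha+1)})$.*

*If $0<\alpha\le1/4$, then $R_n=n^{o(1)}(\max_kr_k+pn^{-2\alpha})$.*

REMARK 1. (i) The rates have a simple interpretation. Put $m_k=(n^kp^{2-k})^{1/\{(2\alpha+1)k-1\}}$. Direct calculation gives

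$$r_k=pm_k^{-\alpha k}=m_k^{-1/2}(pm_k/n)^{k/2},\qquad r_k^2/r_1^2=(pm_k/n)^{k-1}.\tag{5}$$

Thus $m_k$ is the number of lags at which the $k$th term of (3) has the same size as its estimation error. A smoothed periodogram is invertible only if it averages at least $p$ ordinates, which corresponds to about $n/p$ lags. By (5), the rate $r_1$ is lost when some term with $k\ge2$ requires more lags than this.

(ii) For a given $\gamma$, only finitely many terms matter. Indeed $m_k\ge\ell_0$, and the choice of $D$ gives

$$r_k\le p\ell_0^{-\alpha(D+1)}\le n^{-1},\qquad k>D.\tag{6}$$

(iii) For $\alpha\le1/4$ we determine the exponent of $R_n$ but not its exact order. Dimensions $p\ge n^{1-o(1)}$ are not covered. The estimator uses $\alpha$ and $\kappa$, and we do not study adaptation or finite sample performance.

**4. Examples.**

EXAMPLE 1 (*Lipschitz spectra*). Let $\alpha=1$ and $p=n^x$. The first four phases are as follows.

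| Range of $x$ | Order of $R_n$ |
|---|---|
| $[0,\,3/5]$ | $p^{1/2}n^{-1/2}$ |
| $[3/5,\,13/15]$ | $pn^{-4/5}$ |
| $[13/15,\,29/31]$ | $p^{11/8}n^{-9/8}$ |
| $[29/31,\,51/53]$ | $p^{19/11}n^{-16/11}$ |

Consistent estimation of $H(f)$ ends at $p=n^{4/5}$. On the other hand, $r_k/p\le n^{-2/3}$ for all $k\ge2$. Hence the entropy rate per component is estimated with error $O((np)^{-1/2}+n^{-2/3})$ for every $x<1$.

EXAMPLE 2 (*Vector ARMA processes*). Let $\mathbf Z_t=\sum_j\Phi_j\mathbf Z_{t-j}+e_t+\sum_j\Theta_je_{t-j}$, with bounded orders and with $\sum\|\Phi_j\|$ and $\sum\|\Theta_j\|$ at most a fixed $\rho<1$. Let the $e_t$ be independent $N(0,\Sigma)$, where the eigenvalues of $\Sigma$ are bounded away from zero and infinity. Then $H(f)=\log\det\Sigma$, and (A2) and (A3) hold for every $\alpha$ with constants free of $p$. Given $\gamma<1$, choose $\alpha$ so that $\gamma_1>\gamma$. Theorem 3(ii) then yields the risk $2p/n$ that would be optimal if the innovations were observed, although no coefficient matrix is estimated.

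EXAMPLE 3 (*The mutual information rate*). Let $p$ be even, and split $\mathbf Z_t$ into halves with spectral density matrices $f_{11}$ and $f_{22}$. Their mutual information rate is $\{H(f_{11})+H(f_{22})-H(f)\}/2$. Since $f_{11}$ and $f_{22}$ inherit (A2) and (A3), three applications of Theorem 1 give the same upper rate as for $H(f)$.

For the converse, let the first half $\mathbf X_t$ have spectral density $f_0\in\mathcal F_{p/2}(\alpha,L/2,\kappa^{1/2})$. Let the second half be $a^{-1/2}\mathbf X_t$ plus independent standard Gaussian white noise. For a large fixed $a$ we have $f\in\mathcal F$, and the mutual information rate equals $H_a(f_0)/2$ plus a known constant. The second half can be simulated from the first, so Theorem 2 applies. Hence, for $\alpha>1/4$, the minimax rate is again $\max_kr_k$.

**5. Proofs of theorems.** We need some notation for the upper bound. Put $\bar f=EI_Z$ and $f_l=\operatorname{Av}_lS_M(\chi_\tau\bar f)$. Let $\langle x\rangle$ be the distance from $x$ to $2\pi\mathbb Z$, and set

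$$E_\tau=\{\lambda:|\langle N\lambda\rangle-\tau|\le2\eta\}.$$

Restricting the spectral representation of $\mathbf Z_t$ to the symmetric set $E_\tau$ gives a real Gaussian series $\mathbf Z_t^\tau$ with spectral density $f1_{E_\tau}$. Let $W^\tau$ and $I_Z^\tau$ be its tapered transform and periodogram, and put

$$Y_\tau=\chi_\tau(I_Z^\tau-EI_Z^\tau).$$

The points $\tau_0,\dots,\tau_D$ are at least $5\eta$ apart, so the sets $E_{\tau_i}$ are disjoint. Consequently $Y_{\tau_0},\dots,Y_{\tau_D}$ are independent for each $\tau$.

PROOF OF THEOREM 1. Replace $\chi_\tau I_Z$ by $\chi_\tau\bar f+Y_\tau$ everywhere in $\hat H_n$, including in $g_l$. This changes $\hat H_n$ by $O(n^{-1})$ in $|\cdot|_2$. Indeed, each $S_\ell$ is convolution with a kernel of bounded $L^1$ norm. The truncation of eigenvalues is the Frobenius projection onto a convex set, and on that set inversion and $\log\det$ have Lipschitz constants polynomial in $p$. There are $O(\log^Dn)$ products, each of bounded length. The claim therefore follows from Lemma 3 and Hölder's inequality. We keep the same symbols after the replacement.

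Fix $l$ and write $g=g_l$. Then

$$\hat\Delta_{j,\tau}=\Delta_{j,\tau}+P_jY_\tau,\qquad\Delta_{j,\tau}=P_j(\chi_\tau\bar f)-1_{\{j=0\}}g .$$

Put $\Delta_j=\operatorname{Av}_l\Delta_{j,\tau}$, so that $\sum_j\Delta_j=f_l-g$. Lemmas 1 and 4 give, for every fixed $q$,

$$|\Delta_{j,\tau}(\lambda)|_q\le C\ell_j^{-\alpha},\qquad\|\Delta_{j,\tau}-\Delta_j\|_\infty\le CM^{-\alpha}.\tag{7}$$

First, let $2\le k\le D$ and $\mathbf j\in\mathcal J_k$, and expand the corresponding product in $\hat T_{k,l}$. Consider the term that has $P_{j_i}Y_{\tau_i}$ at the positions in a nonempty set $V$ and $\Delta_{j_i,\tau_i}$ elsewhere. Put $\sigma_j=(p\ell_j/n)^{1/2}$, and let $i^*$ maximize $j_i$ over $V$. Apply Lemma 5 conditionally on $g$, and then use (7) and Hölder's inequality. The $|\cdot|_2$ norm of this term is at most

$$Cr_1\prod_{i\in V\setminus\{i^*\}}\sigma_{j_i}\prod_{i\notin V}\ell_{j_i}^{-\alpha}\le Cs(\mathbf j).\tag{8}$$

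For the last inequality, note that $s(\mathbf j)$ is $r_1$ times the product of the $k-1$ smallest $\sigma_{j_i}$, and that $\ell_j^{-\alpha}\le\ell_0^{-\alpha}=\sigma_0\le\sigma_{j'}$ for all $j,j'$. By Minkowski's inequality, (8) persists after averaging over $\tau$.

In the remaining term, write $\Delta_{j_i,\tau_i}=\Delta_{j_i}+(\Delta_{j_i,\tau_i}-\Delta_{j_i})$ and expand again. Products with exactly one difference average to zero, because each $\tau_i$ is uniform on $U_l$ and $g$ does not depend on $\tau$. Products with two or more differences are $O(pM^{-2\alpha})$ in $|\cdot|_2$. The product with no difference is $\int\operatorname{tr}\prod_ig^{-1}\Delta_{j_i}$.

For $\mathbf j\notin\mathcal J_k$, this last quantity is omitted from the estimator, and it is $O(b(\mathbf j))$ in $|\cdot|_2$ by (7). Summing over $\mathbf j$ and using Lemma 6, we obtain

$$\begin{aligned}\Big|\hat T_{k,l}-\int\operatorname{tr}\{g^{-1}(f_l-g)\}^k\Big|_2&\le C\sum_{\mathbf j}\min\{s(\mathbf j),b(\mathbf j)\}+CpM^{-2\alpha}\log^Dn\\&\le Cr_k+CpM^{-2\alpha}\log^Dn .\end{aligned}\tag{9}$$

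Next, for $k=1$,

$$\hat T_{1,l}=\int\operatorname{tr}g^{-1}(f_l-g)+\operatorname{Av}_l\int\operatorname{tr}(g^{-1}S_MY_\tau).\tag{10}$$

By Lemmas 1 and 4, $|g^{-1}(\lambda)-f^{-1}(\lambda)|_2\le Cn^{-c}$. Lemma 4(a), applied conditionally on $g$, shows that replacing $g^{-1}$ by $f^{-1}$ in the last term of (10) costs $O(n^{-c}r_1)$. By Lemma 3, we may then replace $Y_\tau$ by $\chi_\tau(I_Z-\bar f)$. Averaging over $l$ and using (4) gives $\int\operatorname{tr}\{(S_Mf^{-1})(I_Z-\bar f)\}$. By Lemmas 1(a) and 4(a), this differs from $\Lambda_n$ by $O(M^{-\beta}r_1)$.

Finally, apply (3) with $A=f_l$, $G=g$ and $d=D$. This is allowed because $\|f_l-\bar f\|_\infty\le CM^{-\alpha}$. By (6) and (7), the remainder is $O(n^{-1})$ in $|\cdot|_2$. Together with (9) and (10), this gives

$$\big|\hat H_n-\tfrac12\{H(f_1)+H(f_2)\}-\Lambda_n\big|_2\le C\Big(n^{-c}r_1+\max_{k\ge2}r_k+pM^{-2\alpha}\log^Dn\Big).$$

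Since $M\asymp n^{1-2\epsilon}$, Lemma 2 proves the first assertion. The second is Lemma 7. $\square$

For the lower bound, fix $k\ge2$ and define two sets of weights by

$$t_i^{(e)}=\frac{1+\cos\{(2i+e)\pi/k\}}{2k},\qquad i=1,\dots,k,\quad e=0,1.$$

Each set is nonnegative and has sum $1/2$. The sum $\sum_i\cos\{h(2i+e)\pi/k\}$ is zero for $0<h<k$ and is $(-1)^ek$ for $h=k$. Hence the two sets have equal power sums of orders $1,\dots,k-1$ and different power sums of order $k$. With $u_{ji}$ independent and uniform on the unit sphere of $\mathbb R^p$, put

$$G^{(e)}=\sum_{j=1}^p\sum_{i=1}^kt_i^{(e)}u_{ji}u_{ji}'.\tag{11}$$

PROOF OF THEOREM 2. The densities $I_p$ and $\{1+(np)^{-1/2}\}I_p$ give samples with bounded Kullback–Leibler divergence, and their values of $H_a$ differ by at least $cr_1$. The two-point method gives the bound $cr_1$.

For small $c_0$, the density $(1+c_0n^{-\alpha}\cos n\lambda)I_p$ belongs to $\mathcal F$. It gives the same law to the sample as $I_p$, and the two values of $H_a$ differ by at least $cpn^{-2\alpha}$. This gives the bound $cpn^{-2\alpha}$.

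By (6), it remains to prove the bound $cr_k$ when $2\le k\le D$ and $r_k>\max(r_1,pn^{-2\alpha})$. In this case (5) gives $m_k<n^{2/k}$ and $pm_k\ge n$. For $k=2$, the first inequality forces $\alpha>1/4$, since $m_2=n^{2/(4\alpha+1)}$. Thus, in all cases,

$$n^c\le m_k\le n^{1-c},\qquad p\ge n^c,\qquad r_km_k^{1/2}\ge1.\tag{12}$$

Put $B=\lceil m_k\rceil$ and $\delta=c_0B^{-\alpha}$, where $c_0$ is a small constant. Let $\psi\not\equiv0$ be a $C^\infty$ function supported in $(0,1)$ with $0\le\psi\le1$. Prior $e$ is the law of

$$f(\lambda)=I_p+\delta\sum_{b=1}^B\psi(B|\lambda|/\pi-b+1)G_b,\qquad|\lambda|\le\pi,$$

where $G_1,\dots,G_B$ are independent copies of $G^{(e)}$. By Lemma 9(a) and (12), the event $\mathcal G=\{\max_b\|G_b\|\le C\}$ has probability tending to one. On $\mathcal G$ we have $f\in\mathcal F$ if $c_0$ is small.

First, we separate the values of the functional. We have

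$$H_a(f)=p\log(1+a)+\frac1B\sum_{b=1}^B\int_0^1\log\det\Big\{I_p+\frac{\delta\psi(x)}{1+a}G_b\Big\}dx .$$

By Lemma 9(c), the two prior means differ by an amount $\omega_n\asymp p\delta^k\asymp r_k$. By Lemma 9(b), the prior standard deviations are $O(\delta B^{-1/2})$. This is $o(\omega_n)$ by (12), because $\delta\to0$.

Next, we compare the marginal laws of the data, using a circulant embedding as in Golubev, Nussbaum and Zhou [8]. Put $\lambda_j=2\pi j/(2n+1)$ for $|j|\le n$. Given $f$, let $V_j\sim N(0,f(\lambda_j))$ be independent, and set

$$\tilde{\mathbf Z}_t=(2n+1)^{-1/2}\sum_{|j|\le n}(\cos t\lambda_j+\sin t\lambda_j)V_j .$$

Since $f$ is real and even, $E\tilde{\mathbf Z}_s\tilde{\mathbf Z}_t'=\sum_{i\in\mathbb Z}\Gamma(s-t+i(2n+1))$. On $\mathcal G$, integration by parts gives $\|\Gamma(h)\|\le C_R(B/|h|)^R$ for every $R$. As $B\le2n^{1-c}$, the covariance matrices of $(\mathbf Z_t)_{t=1}^n$ and $(\tilde{\mathbf Z}_t)_{t=1}^n$ differ by $O(n^{-1})$ in Frobenius norm. The former is at least $I_{np}$. Hence the two Gaussian laws are at total variation distance $o(1)$, and it suffices to compare the marginal laws of $(V_j)$.

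The $b$th bump involves at most $n_0=\lceil5n/B\rceil$ of the $V_j$. Each of them has covariance $I_p+\delta yG_b$ with a known $y\in[0,1]$. It can be generated as $y^{1/2}V+(1-y)^{1/2}\zeta$ from $V\sim N(0,I_p+\delta G_b)$ and an independent standard normal vector $\zeta$. Different bumps are independent under either prior. The Hellinger distance does not increase under randomization, and its square is subadditive over products. By Lemma 8, the squared Hellinger distance between the two marginal laws is therefore at most

$$CBp^2(\delta^2n_0/p)^k\le Cc_0^{2k}\,m_k^{1-(2\alpha+1)k}n^kp^{2-k}=Cc_0^{2k}.$$

Lemma 8 applies because $\delta\to0$ and, by the same calculation, $\delta^2n_0/p\to0$.

For small $c_0$, the marginal laws of the data are thus at total variation distance at most $1/4$. Consider the test that selects the prior whose mean of $H_a(f)$ is nearer to $\tilde H$. Under one of the priors it errs with probability at least $3/8$. With prior probability $1-o(1)$, $f$ belongs to $\mathcal F$ and $H_a(f)$ is within $\omega_n/4$ of its prior mean. Hence $P\{|\tilde H-H_a(f)|\ge\omega_n/4\}\ge1/3$ for some $f\in\mathcal F$. $\square$

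PROOF OF THEOREM 3. If $\alpha>1/4$, then $2\beta>4\alpha/(4\alpha+1)$, so $pn^{-2\beta(1-3\epsilon)}\le r_2$ for small $\epsilon$. Theorems 1 and 2 then give the rate in (i).

For $p=n^x$ we have $r_k=pn^{-e_k}$, where

$$e_k=\frac{\alpha\{k^2(1-x)+2kx\}}{(2\alpha+1)k-1}.$$

The difference $e_{k+1}-e_k$ has the sign of $(1-x)\{(2\alpha+1)k(k+1)-2k-1\}-2x$. Hence $r_k\ge r_{k+1}$ if and only if $x\le\gamma_k$, which completes (i).

We have $r_2^2/r_1^2=p/n^{\gamma_1}$. Together with (i) and Theorem 1, this gives all of (ii) except the lower bound with constant $2$. For that, consider $f=e^\vartheta I_p$ with $|\vartheta|\le\log\kappa$. Here $H(f)=p\vartheta$ and the Fisher information is $np/2$. The van Trees inequality (see Gill and Levit [7]) with a fixed smooth prior gives $R_n^2\ge p^2/(np/2+C)$.

Assertion (iii) follows from (i), because $4\alpha/(4\alpha+1)<\gamma_2$. If $\alpha\le1/4$, then $\beta=\alpha$, and the last assertion follows from Theorems 1 and 2 because $\epsilon$ is arbitrarily small. $\square$

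**6. Lemmas.** Lemmas 1–7 assume (A1)–(A4). Put $\Phi(\omega)=\nu^{-1}|\sum_th_te^{-it\omega}|^2$. Then $\Phi$ is even, $\int\Phi=1$, and $\bar f$ is the convolution of $f$ with $\Phi$. The $R$th differences of $(h_t)_{t\in\mathbb Z}$ are $O(n^{-R(1-\epsilon)})$. Summation by parts and Parseval's identity therefore give, for $|\omega|\le\pi$ and every $R$,

$$\Phi(\omega)\le C_R\,n(n^{1-\epsilon}|\omega|)^{-2R},\qquad\int\omega^2\Phi\le\frac C\nu\sum_t(h_t-h_{t-1})^2\le CM^{-2}.\tag{13}$$

Let $T(A)$ be the $np\times np$ matrix whose $(s,t)$th block is $\int Ae^{i(s-t)\lambda}$. Then $\|T(A)\|\le\|A\|_\infty$ and $\|T(A)\|_F^2\le n\int\|A\|_F^2$. The stacked sample $\mathbf Z$ has covariance $T(f)$. With $\Omega=\operatorname{diag}(h_t)\otimes I_p$,

$$\int\operatorname{tr}(AI_Z)=\nu^{-1}\mathbf Z'\Omega T(A)\Omega\mathbf Z.\tag{14}$$

LEMMA 1. (a) *For $\ell\ge1$, $\|S_\ell A\|_\infty\le C\|A\|_\infty$. If $A\in\mathcal F$, then $\|S_\ell A-A\|_\infty\le C\ell^{-\alpha}$ and $\|S_\ell A^{-1}-A^{-1}\|_\infty\le C\ell^{-\beta}$.*

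(b) *$\bar f\in\mathcal F$ and $\|\bar f-f\|_\infty\le CM^{-\beta}$.*

(c) *For $1\le\ell\le M$, $\|S_\ell(\chi_\tau\bar f)-S_\ell\bar f\|_\infty\le CM^{-\alpha}$.*

PROOF. We have $S_\ell A(\lambda)=\int_{\mathbb R}A(\lambda-x/\ell)\check w(x)\,dx$, where the inverse Fourier transform $\check w$ decreases rapidly, has integral one and has all other moments zero. Periodicity, (A2) and (A3) make $A$ and $A^{-1}$ Hölder continuous of order $\beta$ with bounded constants. Taylor's theorem now gives (a).

Conditions (A2) and (A3) are preserved by convolution with $\Phi$. The bound in (b) follows from (13) and Jensen's inequality.

The Fourier coefficients of $\chi_\tau-1$ vanish except at nonzero multiples of $N\ge4M$. Hence those of $(\chi_\tau-1)S_M\bar f$ vanish for $|h|<2M$, and $S_\ell$ annihilates this function. The difference in (c) thus equals $S_\ell\{(\chi_\tau-1)(\bar f-S_M\bar f)\}$, and (a) applies. $\square$

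LEMMA 2. $|\{H(f_1)+H(f_2)\}/2-H(f)|\le CpM^{-2\beta}$.

PROOF. By (4), $(f_1+f_2)/2=S_M\bar f$. By Lemma 1, $\|f_l-\bar f\|_\infty\le CM^{-\alpha}$. Therefore (3) with $d=1$ gives

$$\tfrac12\{H(f_1)+H(f_2)\}-H(\bar f)=\int\operatorname{tr}\bar f^{-1}(S_M\bar f-\bar f)+O(pM^{-2\alpha}).$$

The Fourier coefficients of $S_M\bar f-\bar f$ vanish for $|h|\le M$. We may thus replace $\bar f^{-1}$ by $\bar f^{-1}-S_{M/2}\bar f^{-1}$ in the integral, which is then $O(pM^{-\alpha-\beta})$.

Next apply (3) with $d=1$, $A=f(\lambda-\omega)$ and $G=\bar f(\lambda)$. Integrate against $\Phi(\omega)$ and then over $\lambda$. The linear term vanishes, and $\|A-G\|\le C(|\omega|^\beta+M^{-\beta})$. Hence $|H(f)-H(\bar f)|\le CpM^{-2\beta}$ by (13). $\square$

LEMMA 3. *For all fixed $q$ and $R$, $|I_Z(\lambda)|_q+|I_Z^\tau(\lambda)|_q\le Cp$ and*

$$\big|\chi_\tau(\lambda)\{I_Z(\lambda)-\bar f(\lambda)\}-Y_\tau(\lambda)\big|_q\le Cn^{-R}.$$

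PROOF. The vectors $W(\lambda)$ and $W^\tau(\lambda)$ are Gaussian, and their mean squared norms are at most $\kappa p$. The equivalence of Gaussian moments gives the first bound.

If $\chi_\tau(\lambda)\ne0$, then $\lambda$ is at distance at least $\eta/N$ from the complement of $E_\tau$. Since $N\le Cn^{1-2\epsilon}$, (13) shows that

$$E\|W(\lambda)-W^\tau(\lambda)\|^2=\frac1{2\pi}\int_{[-\pi,\pi]\setminus E_\tau}\Phi(\lambda-\mu)\operatorname{tr}f(\mu)\,d\mu$$

decreases faster than any power of $n$. By Hölder's inequality, so does $|I_Z(\lambda)-I_Z^\tau(\lambda)|_q$. Centering gives the second bound. $\square$

LEMMA 4. (a) *For a bounded nonrandom $A$, the variances of $\int\operatorname{tr}(AI_Z)$, $\int\operatorname{tr}(AS_\ell Y_\tau)$ and $\int\operatorname{tr}(AP_jY_\tau)$ are at most $Cn^{-1}\int\|A\|_F^2$.*

(b) *Let $g$ be obtained by truncating the eigenvalues of $S_{\ell_0}(\chi_\tau\bar f+Y_\tau)$ to $[\kappa^{-1},\kappa]$. Then $|g(\lambda)-\bar f(\lambda)|_q\le C\ell_0^{-\alpha}$ for every fixed $q$.*

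PROOF. By (14), the first variance is at most $2\kappa^2\nu^{-2}\|T(A)\|_F^2$. The same bound holds for $\mathbf Z^\tau_t$, whose spectral density is also at most $\kappa I_p$. Applying it to $\chi_\tau S_\ell A$ and $\chi_\tau P_jA$ proves (a).

Let $u\in\mathbb C^p$ be a unit vector. Then $u^*S_{\ell_0}Y_\tau(\lambda)u$ is the centered form (14) for $\mathbf Z_t^\tau$ with

$$A(\mu)=\chi_\tau(\mu)\sum_hw(h/\ell_0)e^{ih(\mu-\lambda)}uu^* .$$

Both $\|A\|_\infty$ and $\int\|A\|_F^2$ are $O(\ell_0)$. As a form in standard normal variables, it thus has a matrix with operator norm and squared Frobenius norm $O(\ell_0/n)$. By the Hanson–Wright inequality (Vershynin [21], Theorem 6.2.1), its modulus exceeds $C\{(x\ell_0/n)^{1/2}+x\ell_0/n\}$ with probability at most $2e^{-x}$.

Take a union bound over a $1/4$-net of the unit sphere with at most $9^{2p}$ points, and integrate the tail. Since $p\ell_0\le n$, we obtain

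$$|S_{\ell_0}Y_\tau(\lambda)|_q\le C(p\ell_0/n)^{1/2}=C\ell_0^{-\alpha}.$$

The bias is $O(\ell_0^{-\alpha})$ by Lemma 1. By Weyl's inequality, truncation at most doubles the distance to $\bar f(\lambda)$ in operator norm. $\square$

LEMMA 5. *Let $\xi_i=P_{j_i}Y_{\tau(i)}$, $i=1,\dots,d$, where the $\tau(i)$ are distinct members of $\{\tau_1,\dots,\tau_D\}$. For bounded nonrandom matrix functions $A_i$,*

$$E\Big|\int\operatorname{tr}(A_1\xi_1\cdots A_d\xi_d)\Big|^2\le C\Big(\frac pn\Big)^d\frac{\prod_i\ell_{j_i}}{\max_i\ell_{j_i}}\int\prod_i\|A_i\|^2 .$$

PROOF. Write $(\xi_i)_{ab}(\lambda)=\sum_{|h|<2\ell_{j_i}}z_i(a,b,h)e^{-ih\lambda}$. By Lemma 4(a) and Parseval's identity, the centered vector $z_i$ satisfies $\|Ez_iz_i^*\|\le C/n$. By independence, the second moment matrix of $z_1\otimes\cdots\otimes z_d$ has norm at most $(C/n)^d$.

The integral is a linear form in this tensor product, with coefficients

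$$\int\prod_{i=1}^d(A_i)_{b_{i-1}a_i}\,e^{-i(h_1+\cdots+h_d)\lambda},\qquad b_0=b_d .$$

Sum their squared moduli first over the $h_i$ belonging to the largest $\ell_{j_i}$. By Bessel's inequality, the result is at most $\int\prod_i|(A_i)_{b_{i-1}a_i}|^2$. Each of the other $h_i$ takes $O(\ell_{j_i})$ values. Summation over the matrix indices gives $\prod_i\|A_i\|_F^2\le p^d\prod_i\|A_i\|^2$. $\square$

LEMMA 6. *For fixed $k\ge2$, $\sum_{j_1,\dots,j_k\ge0}\min\{s(\mathbf j),b(\mathbf j)\}\le Cr_k$.*

PROOF. Let $\bar j$ be the mean of the $j_i$. Put $j^*=\log_2(m_k/\ell_0)$, $y=\bar j-j^*$ and $z=\max_ij_i-\bar j\ge0$. By (5),

$$b(\mathbf j)=r_k2^{-\alpha ky},\qquad s(\mathbf j)=r_k2^{\{(k-1)y-z\}/2}.$$

If $y\le0$, bound the minimum by $s$. If $y>0$, bound it by $s^\rho b^{1-\rho}$ with a small fixed $\rho>0$. In both cases it is at most $r_k2^{-c(|y|+z)}$. Since $|j_i-j^*|\le|y|+kz$, this is at most $r_k\prod_i2^{-c|j_i-j^*|}$ with a smaller $c$. The sum of these bounds is $O(r_k)$. $\square$

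LEMMA 7. *Uniformly over $\mathcal F$, $\operatorname{Var}\Lambda_n\sim2p/n$, and $(n/2p)^{1/2}\Lambda_n$ converges in distribution to $N(0,1)$.*

PROOF. By (14), $\Lambda_n=\nu^{-1}(\zeta'Q\zeta-\operatorname{tr}Q)$, where $\zeta$ is standard normal and

$$Q=T(f)^{1/2}\Omega T(f^{-1})\Omega T(f)^{1/2},\qquad\|Q\|\le\kappa^2 .$$

Put $A=S_{\sqrt n}f^{-1}$. The matrix $T(f)T(A)-T(fA)$ has bounded norm and only $O(\sqrt n)$ nonzero block columns. Also $\|A-f^{-1}\|_\infty\to0$ and $\|\Omega-I_{np}\|_F^2=o(np)$. Hence

$$\|T(f)\Omega T(f^{-1})\Omega-I_{np}\|_F^2=o(np).$$

It follows that $\operatorname{tr}Q^2\sim np$, which gives the variance. For $d\ge3$, the $d$th cumulant of $\Lambda_n$ is $2^{d-1}(d-1)!\,\nu^{-d}\operatorname{tr}Q^d$. After standardization it is $O((np)^{1-d/2})$, and normality follows. $\square$

The last two lemmas concern the matrices (11). Their constants depend only on $k$.

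LEMMA 8. *Let $\mathbb P_e$ be the marginal law of $n_0$ vectors that, given $G^{(e)}$, are independent $N(0,I_p+\delta G^{(e)})$. Put $\theta=\delta^2n_0/p$. If $\delta$ and $\theta$ are at most a sufficiently small constant, then the squared Hellinger distance between $\mathbb P_0$ and $\mathbb P_1$ is at most $Cp^2\theta^k$.*

PROOF. We first treat a single group of spikes, $A=\sum_{i=1}^kt_iu_iu_i'$, where $t_i\ge0$ and $\sum t_i\le1$. Let $L_{\delta,t}$ be the density of the mixture of $N(0,I_p+\delta A)^{\otimes n_0}$ with respect to $\mathbb Q=N(0,I_p)^{\otimes n_0}$. Let $\tilde A$ be an independent group with weights $\tilde t$. Gaussian integration gives

$$E_{\mathbb Q}L_{\delta,t}L_{\delta,\tilde t}=E\det(I_p-\delta^2A\tilde A)^{-n_0/2}=\sum_{j\ge0}\delta^{2j}c_j(t,\tilde t),$$

where $c_0=1$ and $c_j$ is a symmetric homogeneous polynomial of degree $j$ in each of $t$ and $\tilde t$.

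The eigenvalues of $A\tilde A$ are nonnegative, so $0\le\operatorname{tr}(A\tilde A)^i\le(\operatorname{tr}A\tilde A)^i$. Expanding the logarithm of the determinant shows that the Taylor coefficients of $\det(I_p-zA\tilde A)^{-n_0/2}$ lie between zero and those of $(1-z\operatorname{tr}A\tilde A)^{-n_0/2}$. Write $(x)_j=x(x+1)\cdots(x+j-1)$. By convexity,

$$E(\operatorname{tr}A\tilde A)^j\le E(u_1'\tilde u_1)^{2j}=(1/2)_j/(p/2)_j .$$

Since $(1/2)_j\le j!$, we obtain, for $1\le d\le k$ and $j\ge d$,

$$0\le\delta^{2j}c_j\le\prod_{i=0}^{j-1}\frac{\delta^2(n_0+2i)}{p+2i}\le(2k\theta)^d\max(\delta^2,\theta)^{j-d}.\tag{15}$$

Write $L_e=L_{\delta,t^{(e)}}$. A symmetric polynomial of degree $j$ is determined by the power sums of order at most $j$. For $j<k$, the four numbers $c_j(t^{(e)},t^{(e')})$ are therefore equal. Taking $d=k$ in (15), we get

$$E_{\mathbb Q}(L_0-L_1)^2\le C\theta^k.\tag{16}$$

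To pass to the Hellinger distance, we must control small values of $L_0$. The Ornstein–Uhlenbeck operator $O_\rho F(x)=EF(\rho x+(1-\rho^2)^{1/2}\zeta)$, with $\zeta\sim\mathbb Q$, is self-adjoint in $L^2(\mathbb Q)$. The underlying randomization sends the covariance $I_p+\rho^{-2}\delta A$ to $I_p+\delta A$. Hence $L_{\delta,t}=O_\rho L_{\delta/\rho^2,t}$.

Nelson's theorem [18] states that $\|O_\rho F\|_{L^{2k}(\mathbb Q)}\le\|F\|_{L^2(\mathbb Q)}$ when $\rho^2=1/(2k-1)$. Applying (15) with $d=1$ and with $(2k-1)\delta$ in place of $\delta$, we find $E_{\mathbb Q}(L_0-1)^{2k}\le C\theta^k$. Thus $\mathbb Q(L_0<1/2)\le C\theta^k$. Splitting according to whether $\max(L_0,L_1)\ge1/2$ and using (16), we obtain

$$E_{\mathbb Q}(L_0^{1/2}-L_1^{1/2})^2\le2E_{\mathbb Q}(L_0-L_1)^2+\mathbb Q(L_0<1/2)\le C\theta^k.\tag{17}$$

Finally, $\mathbb P_e$ is the law of the $p\times n_0$ matrix

$$X+\sum_{j=1}^p\sum_{i=1}^k(\delta t_i^{(e)})^{1/2}u_{ji}v_{ji}',$$

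where $X$ and the $v_{ji}\in\mathbb R^{n_0}$ have independent standard normal entries. Change the weights from $t^{(0)}$ to $t^{(1)}$ for one $j$ at a time. Two consecutive laws arise from the two laws in (17) by adding an independent matrix with a common distribution. Their Hellinger distance is thus at most $C\theta^{k/2}$. The triangle inequality over the $p$ steps gives the assertion. $\square$

LEMMA 9. *For $e=0,1$ and $0\le y\le1$:*

(a) $P(\|G^{(e)}\|>C)\le2\exp(-p)$;

(b) $\operatorname{Var}\log\det(I_p+yG^{(e)})\le Cy^2$;

(c) *for some $d_k\ne0$ depending only on $k$,*

$$E\log\det(I_p+yG^{(0)})-E\log\det(I_p+yG^{(1)})=py^k\{d_k+O(p^{-1/2})+O(y)\}.$$

PROOF. Relabel (11) as $G=\sum_{i=1}^{kp}t_iu_iu_i'$. The vectors $p^{1/2}u_i$ are independent, isotropic and uniformly sub-Gaussian. The matrix having them as rows has norm at most $Cp^{1/2}$ with probability at least $1-2\exp(-p)$ ([21], Theorems 3.4.6 and 4.6.1). Since $t_i\le1$, this proves (a).

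Given all the vectors except $u_i$, the log-determinant equals a constant plus $\log(1+yt_iu_i'Au_i)$, where $0\le A\le I_p$. Its conditional variance is at most $y^2\operatorname{Var}(u_i'Au_i)\le2y^2/p$. Summing over $i$ by the Efron–Stein inequality proves (b).

By (a) and $\|G\|\le p$, we have $E\operatorname{tr}G^{k+1}\le Cp$. Hence

$$E\log\det(I_p+yG)=\sum_{j=1}^k\frac{(-1)^{j-1}}jy^jE\operatorname{tr}G^j+O(py^{k+1}).$$

For $j<k$, $E\operatorname{tr}G^j$ is a symmetric polynomial of degree $j$ in the weights. It is therefore the same for $e=0$ and $e=1$.

Expand $\operatorname{tr}G^k$ and group the terms by the partition of the $k$ positions induced by equal indices. The partition with one block contributes $\sum_it_i^k$. For a partition with $b\ge2$ blocks, the trace of the product of the $u_iu_i'$ is a cyclic product of inner products, at least one of them between independent vectors. Its expectation does not depend on the weights and has modulus at most $p^{-1/2}$. By inclusion and exclusion, the accompanying sum of weights over distinct indices is $(-1)^{b-1}(b-1)!\sum_it_i^k$ plus a polynomial in power sums of order less than $k$. Consequently

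$$E\operatorname{tr}(G^{(0)})^k-E\operatorname{tr}(G^{(1)})^k=p\{1+O(p^{-1/2})\}\sum_{i=1}^k\{(t_i^{(0)})^k-(t_i^{(1)})^k\}.$$

The last sum is nonzero, and (c) follows. $\square$
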